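\documentclass[12pt,letterpaper]{amsart}
\usepackage{amssymb,amsthm}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[GWP for the mass-critical KGS system]{Global well-posedness with $L^2$ data and blow-up for the mass-critical Klein-Gordon-Schr\"odinger system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Klein-Gordon-Schr\"odinger system is mass-critical in dimension four. We prove that it is globally well-posed there for $(u_0,n_0,n_1)\in L^2\times H^{1/2}\times H^{-1/2}$ whenever the mass of $u_0$ is below the mass $M_*$ of the Hartree ground state. No symmetry is assumed, and the Klein-Gordon data may be arbitrarily large. The threshold is sharp: for every larger mass there are smooth solutions that blow up in finite time. We also show that every finite time singularity concentrates the mass $M_*$ in a ball whose radius is comparable to the remaining time. The global result rests on an almost conserved energy built from the functional calculus of $-\Delta+n(t)$, and on an interaction Morawetz estimate with two independent time variables.
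\end{abstract}

\maketitle

\section{Introduction}

We study the Klein-Gordon-Schr\"odinger system with Yukawa coupling,
\begin{equation}\label{E:KGS}
\left\{
\begin{aligned}
&i\partial_tu+\Delta u=nu, && x\in\R^d,\ t\in\R,\\
&\partial_t^2n+(1-\Delta)n=-|u|^2,\\
&(u,n,\partial_tn)|_{t=0}=(u_0,n_0,n_1),
\end{aligned}
\right.
\end{equation}
for a complex nucleon field $u$ and a real meson field $n$. Smooth solutions preserve the mass $M=\|u\|_{L^2}^2$ and the energy
\begin{equation}\label{E:energy}
E=\int\left(|\nabla u|^2+n|u|^2+\tfrac12|\nabla n|^2+\tfrac12n^2+\tfrac12(\partial_tn)^2\right)dx .
\end{equation}

For $d\le3$ these quantities bound the $H^1\times H^1\times L^2$ norm, so solutions of finite energy are global. Pecher \cite{Pec04} and Tzirakis \cite{Tzi05} went below the energy space by working with truncated energies. Colliander, Holmer and Tzirakis \cite{CHT08} then dispensed with the energy. From mass conservation and the local estimates alone, they obtained global well-posedness (\textsc{GWP}) in $L^2\times L^2\times H^{-1}$ for $d=3$, and in $L^2\times H^{-1/2}\times H^{-3/2}$ for the one-dimensional Zakharov system. The regularity of $n$ in the first result was later lowered by Pecher \cite{Pec12a}. Both problems are mass-subcritical, and the size of the mass plays no role in these arguments.

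The mass-critical dimension is two for the Zakharov system and four for \eqref{E:KGS}. Indeed, if the second equation in \eqref{E:KGS} is replaced by $\Delta n=|u|^2$, we get a Hartree equation whose scaling preserves $M$ exactly when $d=4$. Let $Q$ be its ground state, the positive radial solution of $-\Delta Q+Q=((-\Delta)^{-1}Q^2)Q$ on $\R^4$, and let $M_*=\|Q\|_{L^2}^2$. The sharp inequality
\begin{equation}\label{E:GN}
\||v|^2\|_{\dot H^{-1}}^2\le\frac{2}{M_*}\|v\|_{L^2}^2\|\nabla v\|_{L^2}^2
\end{equation}
holds, with equality for $v=Q$; see \cite{MXZ09}, \cite{KLR09}. It makes \eqref{E:energy} coercive when $M<M_*$, which gives \textsc{GWP} in the energy space.

In the critical dimensions, the global results in the literature below the energy space use the $I$-method of \cite{CKSTT02} and keep a substantial part of a derivative on $u$. Akahori \cite{Aka05} treated the massless version of \eqref{E:KGS} in this way. The two-dimensional Zakharov system is locally well-posed for $u_0\in L^2$ \cite{BHHT09}, while the global theorems of Pecher \cite{Pec12b}, Kishimoto \cite{Kis13} and, on tori, Wang \cite{Wan26} require $u_0\in H^s$ with $s>\frac23$, $s>\frac9{14}$ and $s>\frac12$, respectively. We reach $u_0\in L^2$ for \eqref{E:KGS}. This is the counterpart for the coupled system of Dodson's theorem \cite{Dod15} on the focusing mass-critical Schr\"odinger equation. From now on $d=4$ and $\mathcal X=L^2\times H^{1/2}\times H^{-1/2}$.

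\begin{theorem}\label{T:global}
Let $(u_0,n_0,n_1)\in\mathcal X$ and $\|u_0\|_{L^2}^2<M_*$. Then \eqref{E:KGS} has a unique global solution with $(u,n,\partial_tn)\in C(\R;\mathcal X)$ and $u\in L^2_{\rm loc}(\R;L^4)$. It conserves mass and depends continuously on the data. If $(n_0,n_1)\in H^l\times H^{l-1}$ with $\frac12\le l\le1$, then $(n,\partial_tn)\in C(\R;H^l\times H^{l-1})$.
\end{theorem}

We deduce this from a statement about solutions of arbitrary mass.

\begin{theorem}\label{T:conc}
If a solution with data in $\mathcal X$ has a finite maximal time of existence $T^*$, then
$$
\lim_{R\to\infty}\ \limsup_{t\uparrow T^*}\ \sup_{y\in\R^4}\int_{|x-y|\le R(T^*-t)}|u(t,x)|^2\,dx\ge M_*.
$$
\end{theorem}

For finite energy solutions of the two-dimensional Zakharov system, concentration of the ground state mass is due to Glangetas and Merle \cite{GM94}. Our last result shows that $M_*$ cannot be replaced by a larger number in Theorem \ref{T:global}.

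\begin{theorem}\label{T:blowup}
Every solution with radial data in $H^1\times H^1\times L^2$ and $E<0$ blows up in finite time. For each $M>M_*$ there are such data in the Schwartz class with $\|u_0\|_{L^2}^2=M$.
\end{theorem}

Unbounded solutions of \eqref{E:KGS} in four dimensions are studied in \cite{HKT26}. For the Zakharov system, Merle \cite{Mer96} proved that radial solutions of negative energy blow up in finite or infinite time, and Liu \cite{Liu26} recently proved that the time is finite. Theorem \ref{T:blowup} is the analogue of Liu's theorem for \eqref{E:KGS}, and our proof starts from a localized virial identity of Merle's type.

\begin{remark}
We do not treat the case $M=M_*$, nor Klein-Gordon data rougher than $H^{1/2}\times H^{-1/2}$. We make no claim about the two-dimensional Zakharov system, since Lemma \ref{L:inter} below is specific to dimension four.
\end{remark}

\subsection{Outline of method}

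The scheme of \cite{CHT08} counts how many local steps are needed to double the norm $R$ of $(n,\partial_tn)$. In our setting a step has length $R^{-4}$ and adds $O(R^{-1})$ to the norm. The resulting doubling times $R^{-2}$ are summable over dyadic $R$. By Theorem \ref{T:blowup}, no argument that ignores the size of the mass can succeed, so the energy has to be used even though it is infinite.

Let $L(t)=-\Delta+n(t)$. The energy is $\la Lu,u\ra$ plus the energy of the field. Given a large $\Lambda$, we replace $L$ in this expression by a function of $L$ that agrees with $L$ up to energy $\Lambda^2$ and vanishes at high energies. The part of $u$ trapped by the potential, which need not disperse, then drops out of the time derivative exactly. It remains to show that the rest of $u$ passes at most $O(\Lambda^2T^{1/2})$ of energy to the field in time $T$, up to terms that are $o(\Lambda^2)$.

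Interactions between separated energies are handled by integrating by parts in time. The main task is to prove dispersion for the component $w$ of $u$ at energy $K^2\gg\Lambda^2$. The low frequencies of $n$ are not small in $L^2$, so they cannot be absorbed by the Strichartz estimates. We bound instead the time-integrated density $\int_I|w|^2dt$ in $L^2_x$, on intervals $I$ of length $K/\Lambda^2$. On each such interval the field gains at most $O(K)$ times the mass of $w$. The sum over intervals and over $K$ then has exactly the required size.

Several earlier ideas enter. The modified energy is a form of the $I$-method; expanded to first order in $n$, it gives the divided difference corrections of \cite{Pec12b}, \cite{Kis13}. Following the spectral subspaces of a slowly varying operator is the idea of the adiabatic theorem \cite{Kat50}. Lemma \ref{L:inter} belongs to the family of interaction Morawetz estimates \cite{CKSTT04}, \cite{PV09}, and its formulation is influenced by Serre's work on positive tensors with controlled divergence \cite{Ser18}. Norms with the time integration inside were used for Schr\"odinger equations with potentials by Ruiz and Vega \cite{RV93}.

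\section{Basic estimates for the local theory and the spectral multipliers}

Set $\rho=|u|^2$, $\la D\ra=(1-\Delta)^{1/2}$ and $N=\la D\ra n+i\partial_tn$. The field equation becomes
\begin{equation}\label{E:N}
i\partial_tN=\la D\ra N+\rho .
\end{equation}
A dot denotes $\partial_t$, and ``smooth'' means having values in $H^\infty$. We write $n_{\le\lambda}$ and $n_{>\lambda}$ for the parts of $n$ with frequencies $|\xi|\le\lambda$ and $|\xi|>\lambda$.

\begin{lemma}[Local theory]\label{L:local}
Data in $\mathcal X$ have a unique maximal solution in $C([0,T^*);\mathcal X)$ with $u\in L^2_{\rm loc}([0,T^*);L^4)$. It conserves mass, depends continuously on the data on compact subintervals, and is smooth if the data are smooth. The difference $N(t)-e^{-it\la D\ra}N(0)$ is continuous in $L^2$. If $T^*<\infty$, then $\|N(t)\|_{H^{-1/2}}\to\infty$ as $t\uparrow T^*$, and $u\notin L^2([0,T^*);L^4)$.
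\end{lemma}

\begin{proof}
Let $S(I)=C(I;L^2)\cap L^2(I;L^4)$. The endpoint Strichartz estimate \cite{KT98} states that, for $t_0\in I$,
$$
\|u\|_{S(I)}\lesssim\|u(t_0)\|_{L^2}+\|(i\partial_t+\Delta)u\|_{L^1L^2+L^2L^{4/3}}.
$$
By H\"older's inequality,
\begin{equation}\label{E:split}
\|nu\|_{L^1L^2+L^2L^{4/3}}\lesssim\left(|I|\,\|n_{\le\lambda}\|_{L^\infty L^\infty}+\|n_{>\lambda}\|_{L^\infty L^2}\right)\|u\|_{S(I)}.
\end{equation}
For $|I|\le1$ and $\lambda=|I|^{-1/2}$, the bracket is $\lesssim|I|^{1/4}\|N\|_{L^\infty H^{-1/2}}$. Also
$$
\|\rho\|_{L^1H^{-1/2}}\lesssim\|u\|_{L^2L^{16/5}}^2\lesssim|I|^{1/4}\|u\|_{S(I)}^2 .
$$
The contraction principle therefore applies in $S(I)\times C(I;H^{-1/2})$, with $|I|$ depending only on the norm of the data. The solution map is real analytic and commutes with translations, so it preserves smoothness. Mass conservation follows by approximation. The remaining assertions follow from \eqref{E:N} and $\|\rho\|_{L^1L^2}=\|u\|_{L^2L^4}^2$.
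\end{proof}

Fix a dyadic number $\Lambda\ge2$. Let $\Pi$ be the Fourier projection onto $|\xi|\le\Lambda^2$. For dyadic $\lambda>\Lambda^2$, let $\Pi_\lambda$ be the projection onto $\lambda/2<|\xi|\le\lambda$. Until the end of Section \ref{S:almost} we assume that
\begin{equation}\label{E:hyp}
A(t):=\Lambda^{-1}\|\Pi N(t)\|_{L^2}\le a,\qquad B(t):=\sup_{\lambda>\Lambda^2}\lambda^{-1/2}\|\Pi_\lambda N(t)\|_{L^2}\le a
\end{equation}
on $[0,T]$, where $T\le1$ and $a$ is a small absolute constant. We take $a$ so small that everything below also holds with $2a$ in place of $a$. Implicit constants may depend on $M$, but not on $\Lambda$, $T$ or the scale $K$.

For dyadic $K\ge\Lambda$ put
$$
\|g\|_{H^s_K}=\|\la D/K\ra^sg\|_{L^2},\qquad \mu_K=\Lambda+K^{1/2}\le2K.
$$
The standard product law $H^2\cdot H^2\subset H^{7/4}$, together with duality, interpolation and scaling, gives
\begin{equation}\label{E:prod}
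\|vg\|_{H_K^{s-1/4}}\lesssim K^2\|v\|_{H_K^2}\|g\|_{H_K^s},\qquad -\tfrac74\le s\le2 .
\end{equation}
By \eqref{E:prod}, a potential in $H^{1/2}$ is an infinitesimal perturbation of $-\Delta$. Thus $L=-\Delta+n$ is self-adjoint on $H^2$, and its resolvent depends continuously on $n\in H^{1/2}$.

\begin{lemma}[The potential]\label{L:pot}
For $K\ge\Lambda$, $-2\le s\le0$ and intervals $I\subset[0,T]$,
\begin{gather}
\|N\|_{H_K^{-3/4}}\lesssim a\mu_K,\label{E:Nbound}\\
\|nv\|_{H_K^s}\lesssim aK^2\|v\|_{H_K^{s+2}},\label{E:mult}\\
\|u\|_{L^2(I;L^4)}^2\lesssim1+\Lambda^2|I|.\label{E:crude}
\end{gather}
Moreover $L\ge-\Lambda^2/2$.
\end{lemma}

\begin{proof}
Summing \eqref{E:hyp} over dyadic frequencies gives \eqref{E:Nbound}, as well as
$$
\|n_{\le K}\|_{L^\infty}\lesssim aK\mu_K\lesssim aK^2,\qquad\|n_{>K}\|_{H_K^{1/4}}\lesssim a\mu_K/K\lesssim a .
$$
With \eqref{E:prod} this proves \eqref{E:mult} for $s=0$. Duality and interpolation give the other values of $s$. The case $s=-1$, $K=\Lambda$ gives the lower bound on $L$. If $|I|\le\Lambda^{-2}$ and $\lambda=\Lambda$, the bracket in \eqref{E:split} is $O(a)$, and so $\|u\|_{S(I)}\lesssim1$. Since mass is conserved, \eqref{E:crude} follows by subdividing $I$.
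\end{proof}

We need local versions of these norms. For $y\in\R^4$ let $\omega_y(x)=\la K(x-y)\ra^{-3}$, and define the functions of $y$
$$
[g]_s=K^2\|\omega_yg\|_{H_K^s},\qquad[g]'_s=K^2\|\omega_y^2g\|_{H_K^s},\qquad|s|\le2 .
$$
Thus $[g]_0^2=k*|g|^2$ with $k=K^4\omega_0^2$, and $[g]_s'\lesssim[g]_s$. We have
\begin{equation}\label{E:locnorm}
\begin{gathered}
\|[g]_s\|_{L^2}+K^{-2}\|[g]_s\|_{L^\infty}\lesssim\|g\|_{H_K^s},\\
\|[g]_0\|_{L^4}\lesssim\|g\|_{L^4}\lesssim\|[g]_1'\|_{L^4}.
\end{gathered}
\end{equation}
The first line follows from the Leibniz rule for $s=2$, by writing $g=(1-K^{-2}\Delta)h$ for $s=-2$, and by interpolation in between. The second line follows from Young's inequality and the embedding $H^1\subset L^4$. By \eqref{E:prod},
\begin{equation}\label{E:locprod}
[vg]'_{s-1/4}\lesssim[v]_2[g]_s,\qquad-\tfrac74\le s\le2.
\end{equation}
Inserting the identity $1=cK^4\int\omega_y^3\,dy$, we also get
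\begin{equation}\label{E:loctri}
\left|\int gvw\,dx\right|\lesssim\int[g]_{-7/4}[v]_2[w]_2\,dy,\qquad\int|vw|\,dx\lesssim\int[v]_0'[w]_0\,dy .
\end{equation}

Let $R_\zeta=(K^{-2}L-\zeta)^{-1}$. The Helffer-Sj\"ostrand formula \cite[Section 2.2]{Dav95} states that, for $\phi\in C_0^\infty(\R)$,
\begin{equation}\label{E:HS}
\phi(K^{-2}L)=\int R_\zeta\,d\nu_\phi(\zeta),\qquad\int|\operatorname{Im}\zeta|^{-14}\,d|\nu_\phi|\lesssim\|\phi\|_{C^{20}} .
\end{equation}
Here $\nu_\phi$ is a compactly supported complex measure on $\mathbb C$ that does not depend on the operator. Its support and the implicit constant are controlled by the support of $\phi$.

We call $\phi$ \emph{admissible} if it is supported in $[-4,4]$ and $\|\phi\|_{C^{20}}\le1$. We call it \emph{high} if, in addition, it is supported in $[2^{-7},4]$. We write $u_\phi=\phi(K^{-2}L)u$.

\begin{lemma}[Spectral multipliers]\label{L:spec}
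Let $K\ge\Lambda$.
\begin{enumerate}
\item For $-2\le s\le0$ and $\zeta$ in a bounded subset of $\mathbb C\setminus\R$,
$$
[R_\zeta g]_{s+2}\lesssim|\operatorname{Im}\zeta|^{-7}[g]_s,\qquad[R_\zeta g]'_{s+2}\lesssim|\operatorname{Im}\zeta|^{-7}[g]'_s .
$$
Hence $[\phi(K^{-2}L)g]_{s+2}\lesssim_\phi[g]_s$ for every $\phi\in C_0^\infty(\R)$.
\item If $\phi$ is admissible, then $[u_\phi]_2\lesssim[u_\phi]_0\lesssim[u]_0$ and
$$
\|u_\phi\|_{L^4}+K^{-1}\|\nabla u_\phi\|_{L^4}\lesssim\|u\|_{L^4},\qquad\|u_\phi\|_{L^4}\lesssim K\|u_\phi\|_{L^2}.
$$
\item If $\phi$ is admissible and the solution is smooth, then $i\partial_tu_\phi=Lu_\phi+F_\phi$, where
$$
[F_\phi]'_1\lesssim K^{-2}[\dot n]_{-3/4}[u]_0,\qquad\|F_\phi\|_{L^4}\lesssim\mu_K\|u\|_{L^4}.
$$
\item If $\phi$ is high, then $K[u_\phi]_0\lesssim[\nabla u_\phi]_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{E:mult} and a Neumann series, $R_{-1}$ maps $H^s_K$ boundedly into $H^{s+2}_K$. The identity
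$$
R_\zeta=R_{-1}+(\zeta+1)R_{-1}^2+(\zeta+1)^2R_{-1}R_\zeta R_{-1}
$$
shows that $R_\zeta$ does so with norm $O(|\operatorname{Im}\zeta|^{-1})$.

We add the weights by the Combes-Thomas argument. Let $\tilde\omega=\la\delta K(x-y)\ra^{-j}$, with $j\in\{3,6\}$ and $0<\delta\le1$. The commutator of $K^{-2}\Delta$ with $\tilde\omega$ equals $\delta\mathcal P\tilde\omega$, where $\mathcal P$ is a first order operator, uniformly bounded from $H_K^{s+2}$ to $H_K^s$. So $v=R_\zeta g$ satisfies
$$
\|\tilde\omega v\|_{H_K^{s+2}}\lesssim|\operatorname{Im}\zeta|^{-1}\left(\|\tilde\omega g\|_{H_K^s}+\delta\|\tilde\omega v\|_{H_K^{s+2}}\right).
$$
The last term is absorbed if $\delta=c|\operatorname{Im}\zeta|$ with $c$ small. Passing between $\tilde\omega$ and $\omega_y^{j/3}$ costs a factor $\delta^{-j}$. The bound for $\phi(K^{-2}L)$ now follows from \eqref{E:HS}.

(2) Use (1), \eqref{E:locnorm}, and the identity $u_\phi=\tilde\chi(K^{-2}L)u_\phi$, where $\tilde\chi\in C_0^\infty$ is fixed and equals $1$ on $[-4,4]$.

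(3) Differentiating \eqref{E:HS} gives $F_\phi=-iK^{-2}\int R_\zeta\dot nR_\zeta u\,d\nu_\phi$. Apply (1) with $s=-1$, then \eqref{E:locprod} with $s=-\frac34$, then (1) with $s=0$. For the $L^4$ bound, use \eqref{E:locnorm} and $[\dot n]_{-3/4}\lesssim K^2\mu_K$.

(4) Let $w=u_\phi$. Then $w=\psi(K^{-2}L)K^{-2}Lw$, where $\psi\in C_0^\infty$ is fixed and $\psi(\eta)=1/\eta$ on $[2^{-7},4]$. By (1) and \eqref{E:mult},
$$
[w]_1\lesssim K^{-2}[\Delta w]_{-1}+K^{-2}[nw]_{-1}\lesssim K^{-1}[\nabla w]_0+a[w]_1 .
$$
The last term is absorbed.
\end{proof}

\section{High energy estimates}

The following inequality is the source of dispersion in our argument. Its proof is in the appendix.

\begin{lemma}[Interaction estimate]\label{L:inter}
Let $p\ge0$ be a function on $\R^4$, and let $G$ be a field of real, symmetric, positive semidefinite $4\times4$ matrices. Suppose that $p$, $G$ and all their derivatives are integrable. Then
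$$
\int p\tr G\,dx\lesssim\left\|\dv G-\tfrac14\nabla\Delta p\right\|_{L^1}^2 .
$$
\end{lemma}

In the application, $p$ and $G$ are local averages of the time integrals of $|w|^2$ and $\operatorname{Re}(\nabla\bar w\otimes\nabla w)$. The left side then couples $|w(t)|^2$ with $|\nabla w(t')|^2$ at two independent times, and the right side measures the force acting on $w$.

In this section the solution is smooth. Let
$$
\tau_K=\frac{K}{\mu_K^2}\sim\frac{\min(K,\Lambda^2)}{\Lambda^2}.
$$
Integrating $|\partial_t[g]^2|\le2[g][\dot g]$ and using \eqref{E:locnorm}, we obtain for any function $g(t,x)$
\begin{equation}\label{E:max}
\Big\|\sup_{t\in I}\,[g]_{-7/4}\Big\|_{L^2}^2\lesssim\|g\|_{L^\infty(I;H_K^{-7/4})}\left(\|g\|_{L^\infty(I;H_K^{-7/4})}+\|\dot g\|_{L^1(I;H_K^{-7/4})}\right).
\end{equation}

\begin{proposition}\label{P:window}
Let $\phi$ be high, let $w=u_\phi$, and let $I\subset[0,T]$ have length at most $\tau_K$. Then
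$$
\left\|\int_I[w]_2^2\,dt\right\|_{L^2}\lesssim\frac1{|I|}\int_I\|w\|_{L^2}^2\,dt+\frac\Lambda K .
$$
\end{proposition}

\begin{proof}
Write $F=F_\phi$, and set
\begin{gather*}
p=k*\int_I|w|^2dt,\qquad G=k*\int_I\operatorname{Re}(\nabla\bar w\otimes\nabla w)\,dt,\\
\mathcal F=\dv G-\tfrac14\nabla\Delta p .
\end{gather*}
By Lemma \ref{L:spec}(2),(4), we have $\int_I[w]_2^2dt\lesssim p$ and $K^2p\lesssim\tr G$. Lemma \ref{L:inter} therefore gives
\begin{equation}\label{E:pF}
K\|p\|_{L^2}\lesssim\|\mathcal F\|_{L^1}.
\end{equation}
The momentum identity for $i\partial_tw+\Delta w=nw+F$ is
\begin{multline}\label{E:mom}
\partial_t\operatorname{Im}(\bar w\nabla w)+2\dv\operatorname{Re}(\nabla\bar w\otimes\nabla w)-\tfrac12\nabla\Delta|w|^2\\
=-|w|^2\nabla n+\operatorname{Re}(\bar F\nabla w-\bar w\nabla F).
\end{multline}
Integrating over $I$ and convolving with $k$ expresses $2\mathcal F$ as a sum of three terms, which we estimate in $L^1$.

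The boundary term is $\lesssim K\sup_I\|w\|_{L^2}^2$.

For the terms containing $F$, we use \eqref{E:loctri}, Lemma \ref{L:spec}(2),(3), \eqref{E:locnorm} and \eqref{E:Nbound}:
\begin{align*}
\int\left(|F||w|+K^{-1}|F||\nabla w|+K^{-1}|\nabla F||w|\right)dx
&\lesssim K^{-2}\int[\dot n]_{-3/4}[u]_0^2\,dy\\
&\lesssim K^{-2}\mu_K\|u\|_{L^4}^2 .
\end{align*}
Since $\Lambda^2\tau_K\gtrsim1$, \eqref{E:crude} bounds the integral of this over $I$ by a constant times $K^{-2}\mu_K\Lambda^2\tau_K\le\Lambda/K$. So these terms contribute $O(\Lambda)$. The same bound controls the variation of $\|w\|_{L^2}^2$ on $I$, whence
\begin{equation}\label{E:supmass}
\sup_I\|w\|_{L^2}^2\lesssim\frac1{|I|}\int_I\|w\|_{L^2}^2dt+\frac\Lambda K .
\end{equation}

For the term containing $\nabla n$, we test against a vector field $\psi(x)$ with $|\psi|\le1$. The field $\Psi=k*\psi$ satisfies $|\partial^\alpha\Psi|\lesssim K^{|\alpha|}$, so it is a bounded multiplier on $H_K^{-7/4}$. By \eqref{E:loctri},
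$$
\left|\int_I\int\Psi\cdot\nabla n\,|w|^2dx\,dt\right|\lesssim\Big\|\sup_I\,[\nabla n]_{-7/4}\Big\|_{L^2}\|p\|_{L^2}.
$$
By \eqref{E:Nbound}, the norms of $\nabla n$ and $\nabla\dot n$ in $H_K^{-7/4}$ are $O(a\mu_K)$ and $O(aK\mu_K)$. So \eqref{E:max} bounds the first factor by a constant times $a\mu_K(1+K\tau_K)^{1/2}\lesssim aK$.

Altogether,
$$
\|\mathcal F\|_{L^1}\lesssim K\sup_I\|w\|_{L^2}^2+\Lambda+aK\|p\|_{L^2}.
$$
We insert this in \eqref{E:pF}, absorb the last term, and use \eqref{E:supmass}.
\end{proof}

Let $J_K=\lceil T/\tau_K\rceil$ and
$$
m_K=\frac1T\int_0^T\left\|\mathbf 1_{[2^{-7},4]}(K^{-2}L)u\right\|_{L^2}^2dt+\frac\Lambda K .
$$
The spectral intervals have bounded overlap, so
\begin{equation}\label{E:mK}
\sum_{K\ge\Lambda}m_K\lesssim1,\qquad\text{and also}\qquad J_K\lesssim1+\frac{T\Lambda^2}{\min(K,\Lambda^2)} .
\end{equation}

\begin{lemma}[Resonant interactions]\label{L:res}
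Let $\phi,\psi$ be high. Suppose that $\|g\|_{L^\infty([0,T];H_K^{-7/4})}\le\Gamma$, and that $\|\dot g\|_{L^1(I;H_K^{-7/4})}\le\Gamma(1+\gamma|I|)$ for all intervals $I\subset[0,T]$. Then
$$
\left|\int_0^T\int g\,u_\phi\bar u_\psi\,dx\,dt\right|\lesssim\Gamma\left(J_K^2+\gamma TJ_K\right)^{1/2}m_K .
$$
\end{lemma}

\begin{proof}
Divide $[0,T]$ into $J_K$ equal intervals $I$. By \eqref{E:loctri}, \eqref{E:max} and the Cauchy-Schwarz inequality, the contribution of $I$ is at most a constant times
$$
\Gamma\left(1+\frac{\gamma T}{J_K}\right)^{1/2}\left\|\int_I\left([u_\phi]_2^2+[u_\psi]_2^2\right)dt\right\|_{L^2}.
$$
By Proposition \ref{P:window}, the last factors add up to $O(J_Km_K)$.
\end{proof}

\section{Global well-posedness and concentration}

\subsection{The almost conservation law}\label{S:almost}

Fix a real $f\in C_0^\infty(\R)$ with $f(\eta)=\eta$ for $|\eta|\le2^9$ and $f\ge0$ on $[0,\infty)$. Our modified energy is
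$$
\mathcal E(t)=\la f(\Lambda^{-2}L)u,u\ra+\tfrac12A(t)^2 .
$$

\begin{proposition}\label{P:almost}
If a solution with data in $\mathcal X$ satisfies \eqref{E:hyp} on $[0,T]$, with $T\le1$, then
$$
|\mathcal E(T)-\mathcal E(0)|\le C(T^{1/2}+\Lambda^{-1}),\qquad B(T)\le B(0)+C(T^{1/2}+\Lambda^{-1}),
$$
where $C$ depends only on an upper bound for $M$.
\end{proposition}

The quantities $A$, $B$ and $\mathcal E$ are continuous on $\mathcal X$. By Lemma \ref{L:local}, it therefore suffices to treat smooth solutions, with $2a$ in place of $a$. With $R_\zeta$ taken at the scale $K=\Lambda$, let
$$
\rho_f=-\int R_\zeta u\,\overline{R_{\bar\zeta}u}\,d\nu_f(\zeta).
$$
Since $i\dot u=Lu$, only the explicit time dependence of $L$ contributes to the derivative of the first term of $\mathcal E$. Using \eqref{E:HS} and \eqref{E:N}, we find
\begin{equation}\label{E:dE}
\Lambda^2\dot{\mathcal E}=\int\dot n\,\rho_f\,dx-\int\Pi\dot n\,\rho\,dx=\int(1-\Pi)\dot n\,\rho_f\,dx-\int\Pi\dot n\,(\rho-\rho_f)\,dx .
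\end{equation}
Lemma \ref{L:spec}(1) and \eqref{E:prod} give $\|\rho_f\|_{H_\Lambda^{7/4}}\lesssim\Lambda^2$. Hence
\begin{equation}\label{E:rhof}
\|\Pi_\lambda\rho_f\|_{L^2}\lesssim\Lambda^2(\Lambda/\lambda)^{7/4}.
\end{equation}

\begin{lemma}[Decomposition of the density]\label{L:dec}
We can write
$$
\rho-\rho_f=\sum_{K\ge\Lambda}\rho_K+\partial_t\beta-e,
$$
with the following properties. Each $\rho_K$ is a sum $\sum_jc_ju_{\phi_j}\bar u_{\psi_j}$ at the scale $K$, where $\phi_j,\psi_j$ are high, $\sum_j|c_j|\lesssim1$, and $c_j,\phi_j,\psi_j$ do not depend on $t$. Moreover,
\begin{equation}\label{E:beta}
\|\beta\|_{L^\infty L^2}\lesssim1,\qquad\|\beta\|_{L^1H^1}+\|e\|_{L^1L^2}\lesssim\Lambda T+\Lambda^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
For $b\in C_0^\infty(\R^2)$, write $b(\eta,\eta')=\iint\check b(s,s')e^{is\eta-is'\eta'}ds\,ds'$ and set
$$
\mathcal B[b]=\iint\check b(s,s')\,e^{isL}u\,\overline{e^{is'L}u}\,ds\,ds' .
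$$
This is linear and continuous in $b$, and $\mathcal B[\phi\otimes\bar\psi]=\phi(L)u\,\overline{\psi(L)u}$.

Take a real $\chi\in C_0^\infty([-2,2])$ equal to $1$ on $[-1,1]$. Put
$$
\chi_\Lambda(\eta)=\chi(\eta/\Lambda^2),\qquad\chi_K(\eta)=\left(\chi(\eta/K^2)-\chi(4\eta/K^2)\right)\mathbf 1_{\eta>0}\quad(K>\Lambda).
$$
These functions add up to $1$ on the spectrum of $L$. Decomposing both copies of $u$ in $\rho$ and in $\rho_f$, and using \eqref{E:HS} for scalars, we obtain $\rho-\rho_f=\sum_{K,K'\ge\Lambda}\mathcal B[b_{KK'}]$ with
$$
b_{KK'}=\left(1-\Lambda^2\frac{f(\eta/\Lambda^2)-f(\eta'/\Lambda^2)}{\eta-\eta'}\right)\chi_K(\eta)\chi_{K'}(\eta').
$$
By the choice of $f$, $b_{KK'}=0$ when $K,K'\le16\Lambda$. Exchanging $K$ and $K'$ conjugates $\mathcal B[b_{KK'}]$. We may thus suppose that $K'\le K$ and $K\ge32\Lambda$.

In the variables $(\eta/K^2,\eta'/K'^2)$, the symbols $b_{KK'}$ are bounded in every $C^j$. This is clear when $K\lesssim\Lambda$. When $K\gg\Lambda$, we have $f(\eta/\Lambda^2)=0$, while $f(\eta'/\Lambda^2)$ vanishes unless $K'\lesssim\Lambda$, in which case $\eta-\eta'\sim K^2$. A Fourier series expansion writes any such symbol as a sum of tensor products of admissible functions, with coefficients bounded in $\ell^1$.

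\emph{Resonant case}, $K'\ge K/4$. Both $\eta/K^2$ and $\eta'/K^2$ lie in $[2^{-6},2]$, so we can expand in high functions at the single scale $K$. These terms and their conjugates make up $\rho_K$.

\emph{Nonresonant case}, $K'\le K/8$. Here $\eta-\eta'\sim K^2$. Let $\beta_{KK'}=\mathcal B[ib_{KK'}/(\eta-\eta')]$. It has the form $K^{-2}\sum_jc_ju_{\phi_j}\bar u_{\psi_j}$, with $u_{\phi_j}$ at the scale $K$ and $u_{\psi_j}$ at the scale $K'$. We choose the $\phi_j$ high, and the $\psi_j$ high unless $K'=\Lambda$. By Lemma \ref{L:spec}(3),
$$
\partial_t\beta_{KK'}=\mathcal B[b_{KK'}]+e_{KK'},\qquad e_{KK'}=-iK^{-2}\sum_jc_j\left(F_{\phi_j}\bar u_{\psi_j}-u_{\phi_j}\bar F_{\psi_j}\right).
$$
Let $\beta$ and $e$ be the sums of these terms and their conjugates. The $L^4$ bounds in Lemma \ref{L:spec} give
$$
\|\beta_{KK'}\|_{H^1}+\|e_{KK'}\|_{L^2}\lesssim K^{-1}\|u\|_{L^4}^2 .
$$
There are $O(\log(K/\Lambda))$ values of $K'$ for each $K$, so the sum is $O(\Lambda^{-1}\|u\|_{L^4}^2)$. The second bound in \eqref{E:beta} now follows from \eqref{E:crude}.

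Finally, Lemma \ref{L:spec}(2) gives $\|\beta_{KK'}\|_{L^2}\lesssim(K'/K)d_Kd_{K'}$. Here $d_K=\|\mathbf 1_{[2^{-7},4]}(K^{-2}L)u\|_{L^2}$ for $K>\Lambda$, and $d_\Lambda=\|u\|_{L^2}$. Since $\sum d_K^2\lesssim M$, Schur's test gives the first bound in \eqref{E:beta}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:almost}]
We integrate \eqref{E:dE} over $[0,T]$ and show that each term is $O(\Lambda^2T^{1/2}+\Lambda)$. By \eqref{E:hyp} and \eqref{E:rhof},
$$
\left|\int(1-\Pi)\dot n\,\rho_f\,dx\right|\lesssim\sum_{\lambda>\Lambda^2}\lambda^{1/2}\Lambda^2(\Lambda/\lambda)^{7/4}\lesssim\Lambda^{5/4}.
$$
Next let $g=\Pi\dot n$, so that $\|g\|_{L^2}\lesssim\Lambda$ and $\dot g=-\Pi\la D\ra^2n-\Pi\rho$. Integrating by parts in time and using \eqref{E:beta} and \eqref{E:crude}, we get
\begin{align*}
\left|\int_0^T\!\!\int g\,(\partial_t\beta-e)\right|
&\lesssim\left(\Lambda+\|\rho\|_{L^1L^2}\right)\|\beta\|_{L^\infty L^2}+\Lambda\left(\|\beta\|_{L^1H^1}+\|e\|_{L^1L^2}\right)\\
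&\lesssim\Lambda+\Lambda^2T .
\end{align*}
For the terms $\rho_K$, let $\gamma=\min(K,\Lambda^2)\ge\Lambda$. We have $\|\Pi\la D\ra^2n\|_{H_K^{-7/4}}\lesssim\gamma\Lambda$ and $\|\rho\|_{L^1(I;L^2)}\lesssim1+\Lambda^2|I|$. So Lemma \ref{L:res} applies with $\Gamma\sim\Lambda$. By \eqref{E:mK}, $J_K^2+\gamma TJ_K\lesssim1+\Lambda^2T$. Therefore
$$
\sum_K\left|\int_0^T\!\!\int g\,\rho_K\right|\lesssim\Lambda(1+\Lambda T^{1/2})\sum_Km_K\lesssim\Lambda+\Lambda^2T^{1/2}.
$$
This proves the first assertion.

For the second, fix $\lambda>\Lambda^2$. By \eqref{E:N} and duality,
$$
\|\Pi_\lambda N(T)\|_{L^2}\le\|\Pi_\lambda N(0)\|_{L^2}+\sup_g\left|\int_0^T\!\!\int g\,\rho\right|,
$$
where $g=e^{it\la D\ra}\Pi_\lambda g_0$ and $\|g_0\|_{L^2}\le1$. By \eqref{E:rhof}, $\rho_f$ contributes $O(\Lambda^{1/4}T)$. Integrating by parts and using \eqref{E:beta}, we see that $\partial_t\beta-e$ contributes $O(1+\Lambda T)$. For $\rho_K$ we apply Lemma \ref{L:res} with $\Gamma\sim\min(1,K/\lambda)$ and $\gamma=\lambda$. Since $J_K\lesssim1+\Lambda^2/K$, we have $\Gamma J_K\lesssim1+\Lambda^2/\lambda\lesssim1$. So $\rho_K$ contributes $O((1+\lambda^{1/2}T^{1/2})m_K)$. We sum in $K$ and divide by $\lambda^{1/2}>\Lambda$.
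\end{proof}

\subsection{Proofs of Theorems \ref{T:global} and \ref{T:conc}}

We need a localized form of \eqref{E:GN}. Write $\mathfrak m_r(v)=\sup_y\int_{|x-y|\le r}|v|^2dx$.

\begin{lemma}\label{L:locGN}
For $0<\kappa<1$, $r>0$ and $v\in H^1$,
$$
\||v|^2\|_{\dot H^{-1}}^2\le\frac{2\,\mathfrak m_r(v)}{\kappa M_*}\|\nabla v\|_{L^2}^2+C_\kappa r^{-2}\|v\|_{L^2}^4 .
$$
\end{lemma}

\begin{proof}
Choose a smooth $\chi$, supported in the unit ball, with $0\le\chi\le1$ and $\int\chi^4\ge\kappa\int\chi^2>0$. Let $\chi_y(x)=\chi((x-y)/r)$, and let $d\tilde y$ be the multiple of Lebesgue measure with $\int\chi_y^4\,d\tilde y=1$. Then
$$
\int\chi_y^2(x)\chi_y^2(x')\,d\tilde y=1-\tfrac12\int\left(\chi_y^2(x)-\chi_y^2(x')\right)^2d\tilde y\ge1-C_\kappa\frac{|x-x'|^2}{r^2}.
$$
The kernel of $(-\Delta)^{-1}$ is $(4\pi^2|x-x'|^2)^{-1}$, so
$$
\||v|^2\|_{\dot H^{-1}}^2\le\int\||\chi_yv|^2\|_{\dot H^{-1}}^2\,d\tilde y+C_\kappa r^{-2}\|v\|_{L^2}^4 .
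$$
Now apply \eqref{E:GN} to $\chi_yv$. We have $\|\chi_yv\|_{L^2}^2\le\mathfrak m_r(v)$ and
$$
\int\|\nabla(\chi_yv)\|_{L^2}^2\,d\tilde y\le\kappa^{-1}\|\nabla v\|_{L^2}^2+C_\kappa r^{-2}\|v\|_{L^2}^2 ,
$$
which gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:conc}]
Fix $0<\kappa<1$. Let $t_0=T^*-\delta$, where $\delta>0$ is arbitrary below a threshold depending on $\kappa$ and $M$. We will take $\Lambda$ large in terms of $\delta$ and the solution.

Since $N(t_0)\in H^{-1/2}$, dominated convergence gives $A(t_0)\to0$ and $B(t_0)\to0$ as $\Lambda\to\infty$. Since $f(0)=0$, the spectral theorem for $L(t_0)$ then gives $\mathcal E(t_0)\to0$.

By \eqref{E:crude} and Lemma \ref{L:local}, \eqref{E:hyp} cannot hold on all of $[t_0,T^*)$. Let $[t_0,t_2]$ be the largest interval starting at $t_0$ on which it holds. Proposition \ref{P:almost} shows that $B(t_2)<a$, so $A(t_2)=a$. Choose $t_1\in(t_0,t_2)$ with $A(t_1)=a/2$. By \eqref{E:N} and \eqref{E:crude},
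$$
\tfrac12a\Lambda\le\|\rho\|_{L^1([t_1,t_2];L^2)}\lesssim1+\Lambda^2(t_2-t_1).
$$
Hence
\begin{equation}\label{E:time}
\Lambda^{-1}\lesssim T^*-t_1 .
\end{equation}

We now work at time $t_1$. Fix $\phi\in C_0^\infty([-2,1])$ with $0\le\phi\le1$ and $\phi=1$ on $[-1,0]$, and let $v=\phi(\Lambda^{-2}L)u$. Since $\eta\phi(\eta)^2\le f(\eta)$ for $\eta\ge-1$,
$$
\|\nabla v\|_{L^2}^2+\int n|v|^2dx+\tfrac12\Lambda^2A^2\le\Lambda^2\mathcal E .
$$
We have $\|(1-\Pi)n\|_{L^2}\lesssim\Lambda^{-1}$ and $\|v\|_{L^4}^2\lesssim\Lambda^2$, so the high frequencies of $n$ contribute $O(\Lambda)$. For the low frequencies,
$$
\left|\int\Pi n\,|v|^2dx\right|\le\Lambda A\||v|^2\|_{\dot H^{-1}}\le\frac\kappa2\Lambda^2A^2+\frac1{2\kappa}\||v|^2\|_{\dot H^{-1}}^2 .
$$
Proposition \ref{P:almost} gives $\mathcal E(t_1)\le C\delta^{1/2}+o(1)$ as $\Lambda\to\infty$. For $\delta$ small and $\Lambda$ large we conclude that
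$$
\|\nabla v\|_{L^2}^2-\frac1{2\kappa}\||v|^2\|_{\dot H^{-1}}^2\le-\frac{(1-\kappa)a^2}{16}\Lambda^2 .
$$
Comparing this with Lemma \ref{L:locGN}, we find $R_1=R_1(\kappa,M)\ge1$ and $y\in\R^4$ with
$$
\int_{|x-y|\le R_1/\Lambda}|v|^2dx>\kappa^2M_* .
$$

It remains to pass from $v$ to $u$. Split $u=u'+u''$, where $u'$ is the restriction of $u$ to $|x-y|\le R_2/\Lambda$. We have $\|\phi(\Lambda^{-2}L)u'\|_{L^2}\le\|u'\|_{L^2}$. By Lemma \ref{L:spec}(1) with $K=\Lambda$,
$$
\|\phi(\Lambda^{-2}L)u''\|_{L^2(|x-y|\le R_1/\Lambda)}\lesssim R_1^3\|\omega_yu''\|_{L^2}\lesssim(R_1/R_2)^3 .
$$
So $\|u'\|_{L^2}^2\ge\kappa^3M_*$ for some $R_2=R_2(\kappa,M)$. By \eqref{E:time}, there is $R=R(\kappa,M)$ such that $\mathfrak m_{R(T^*-t_1)}(u(t_1))\ge\kappa^3M_*$. The time $t_1$ lies in $(T^*-\delta,T^*)$. We let $\delta\to0$ and then $\kappa\to1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:global}]
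Mass conservation and Theorem \ref{T:conc} show that $T^*=\infty$. Negative times follow from the symmetry $(u,n)(t)\mapsto(\bar u,n)(-t)$. The other assertions are contained in Lemma \ref{L:local}.
\end{proof}

\section{Blow-up}

\begin{proof}[Proof of Theorem \ref{T:blowup}]
Consider first a smooth radial solution on $[0,T]$ with $E<0$. Let $r=|x|$ and $q=rn_r+2n$. In four dimensions,
$$
\Delta n=\frac{q_r}{r},\qquad(r^2n)_r=rq,\qquad\int|\nabla n|^2dx=\int\frac{q^2}{r^2}\,dx .
$$
For $R>0$ let $\theta=(1+r^2/R^2)^{-1}$. Then $r\theta_r=-2\theta(1-\theta)$ and $(1-\theta)/r^2=\theta/R^2$. Define
\begin{align*}
\mathcal V_R&=\int\theta\left(r\operatorname{Im}(\bar uu_r)-q\dot n\right)dx,\\
\mathcal D&=\int\left(\dot n^2+\tfrac34n^2+(1-\theta)\left(|u_r|^2+\frac{q^2}{r^2}\right)\right)dx .
\end{align*}
We use \eqref{E:mom} with $w=u$ and $F=0$, the equation for $n$, and the identity $\int\theta g(rg_r+2g)\,dx=\int\theta(1-\theta)g^2dx$. For fixed $R$ they give
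\begin{multline*}
\partial_t\mathcal V_R=\int\left(2\theta(2\theta-1)|u_r|^2+\theta^2\frac{q^2}{r^2}-\theta(1-\theta)(\dot n^2-n^2)+2\theta n\rho\right)dx\\
-\frac12\int\rho\,\Delta\dv(\theta x)\,dx .
\end{multline*}
Subtracting this from $2E$, and using $0\le\theta(1-\theta)\le\frac14$, we get
$$
2E-\partial_t\mathcal V_R\ge\mathcal D-2\int(1-\theta)|n|\rho\,dx-CMR^{-2}.
$$
Here and in the next three displays the constants are absolute. Since $\theta$ is decreasing and $\|\theta q\|_{L^2}\le R\mathcal D^{1/2}$,
$$
(\theta r^2n)^2\le2\int_0^r\theta^2|n||q|\,s^3ds\lesssim\|n\|_{L^2}\|\theta q\|_{L^2}\lesssim R\mathcal D .
$$
Thus $(1-\theta)|n|=R^{-2}\theta r^2|n|\lesssim R^{-3/2}\mathcal D^{1/2}$, and
\begin{equation}\label{E:vir}
-\partial_t\mathcal V_R\ge2|E|+\tfrac12\mathcal D-CMR^{-2}-CM^2R^{-3}.
\end{equation}
Moreover $|R\partial_R\theta|\le2\theta$ and $\|\theta ru_r\|_{L^2}\le R\mathcal D^{1/2}$, so
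\begin{equation}\label{E:virsize}
|\mathcal V_R|+R|\partial_R\mathcal V_R|\le3R\left(\mathcal D+M^{1/2}\mathcal D^{1/2}\right).
\end{equation}

Now let the radius shrink: $R=c(T-t)$ and $Z(t)=-\mathcal V_{R(t)}(t)$. By \eqref{E:vir} and \eqref{E:virsize},
$$
\dot Z-\frac{3Z}{T-t}\ge2|E|+\tfrac12\mathcal D-9c\left(\mathcal D+M^{1/2}\mathcal D^{1/2}\right)-CMR^{-2}-CM^2R^{-3}.
$$
Choose $c\le\frac1{36}$ with $81c^2M\le|E|/2$. By Young's inequality, the right side is at least $|E|-C_1(T-t)^{-3}$. The constants $c$ and $C_1$ depend only on an upper bound for $M$ and a lower bound for $|E|$. Multiply by $(T-t)^3$ and integrate over $[0,T]$. Since $Z$ is bounded, we obtain
\begin{equation}\label{E:contra}
T^3\,\mathcal V_{cT}(0)\ge\tfrac14|E|T^4-C_1T .
\end{equation}

This inequality involves only the initial data. By approximation and Lemma \ref{L:local}, it holds for radial data in $H^1\times H^1\times L^2$ with $E<0$ and every $T<T^*$. For such data, dominated convergence gives $\mathcal V_R(0)=o(R)$ as $R\to\infty$, because $r\theta/R\le\frac12$ and $r\theta/R\to0$ pointwise. So \eqref{E:contra} fails for large $T$, and $T^*<\infty$.

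Finally, given $M>M_*$, let $v=(M/M_*)^{1/2}Q$. Then $\||v|^2\|_{\dot H^{-1}}^2>2\|\nabla v\|_{L^2}^2$. The data
$$
u_0(x)=\lambda^2v(\lambda x),\qquad n_0=-(1-\Delta)^{-1}|u_0|^2,\qquad n_1=0
$$
are radial Schwartz functions with mass $M$. Their energy is
$$
\lambda^2\left(\|\nabla v\|_{L^2}^2-\tfrac12\la(\lambda^{-2}-\Delta)^{-1}|v|^2,|v|^2\ra\right),
$$
which is negative for large $\lambda$.
\end{proof}

\appendix
\section{Proof of the interaction estimate}

\begin{proof}[Proof of Lemma \ref{L:inter}]
Let $s=-\frac14\Delta p$, $\Theta=G+s\,\mathrm{Id}$, $\mathcal F=\dv\Theta$ and $\Phi=\|\mathcal F\|_{L^1}$. Write $z=x-x'$ and $\alpha(z)=|z|$. Subscripts on $\alpha$ denote derivatives, and repeated indices are summed. We have
$$
|\alpha_j|\le1,\qquad\alpha_{jk}=\frac{P_{jk}}{|z|},\qquad\Delta\alpha=\frac3{|z|},\qquad\Delta^2\alpha=-\frac3{|z|^3},
$$
where $P$ is the orthogonal projection onto $z^\perp$. All kernels below are homogeneous of degree at least $-3$, except for the derivatives of $|z|^{-2}$ that produce the Dirac mass in \eqref{E:delta}. The other integrations by parts therefore create no term at $z=0$.

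\medskip
\noindent\emph{Step 1: the linear estimate.} For fixed $x'$, we have $\int\alpha_{jk}\Theta_{jk}\,dx=-\int\alpha_j\mathcal F_j\,dx$. Hence
\begin{equation}\label{E:lin}
\int\left(\alpha_{jk}G_{jk}+\frac{3p}{4|z|^3}\right)dx\le\Phi ,
\end{equation}
and both terms of the integrand are nonnegative. If $h(z)$ is smooth away from $0$ and homogeneous of degree $0$, then $|\Delta(h\Delta\alpha)|\lesssim|z|^{-3}$. So \eqref{E:lin} implies
\begin{equation}\label{E:linh}
\left|\int h\,\alpha_{jk}\Theta_{jk}\,dx\right|\lesssim\Phi .
\end{equation}
The same bounds hold with the roles of $x$ and $x'$ exchanged.

\medskip
\noindent\emph{Step 2: a null form.} For fields $S,S'$ of symmetric matrices, define the symmetric bilinear form
\begin{align*}
\mathcal I(S,S')&=\iint(\alpha_{jk}\alpha_{lm}-\alpha_{jm}\alpha_{lk})\,S_{jk}(x)S'_{lm}(x')\,dx\,dx'\\
&=\iint\frac{\tr(PS)\tr(PS')-\tr(PSPS')}{|z|^2}\,dx\,dx' .
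\end{align*}
For positive semidefinite matrices $X,Y$ one has $\tr(XY)\le\tr X\tr Y$. Applying this to $PG(x)P$ and $PG(x')P$ gives
\begin{equation}\label{E:pos}
\mathcal I(G,G)\ge0 .
\end{equation}
On the other hand, the kernel equals $\partial_k(\alpha_j\alpha_{lm})-\partial_m(\alpha_j\alpha_{lk})$. Integrating by parts,
$$
\mathcal I(\Theta,\Theta)=-\iint\alpha_j\alpha_{lm}\mathcal F_j(x)\Theta_{lm}(x')\,dx\,dx'-\iint\alpha_j\alpha_{lk}\Theta_{jk}(x)\mathcal F_l(x')\,dx\,dx' .
$$
The first integral is $O(\Phi^2)$, by \eqref{E:linh} in the variable $x'$. In the second, we write $\alpha_j\alpha_{lk}=\partial_k(\alpha_j\alpha_l)-\alpha_l\alpha_{jk}$. This gives
$$
\int\alpha_j\alpha_{lk}\Theta_{jk}\,dx=-\int\alpha_j\alpha_l\mathcal F_j\,dx-\int\alpha_l\alpha_{jk}\Theta_{jk}\,dx=O(\Phi).
$$
Therefore
\begin{equation}\label{E:null}
|\mathcal I(\Theta,\Theta)|\lesssim\Phi^2 .
\end{equation}

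\medskip
\noindent\emph{Step 3: the scalar part.} Since $-\Delta|z|^{-2}=4\pi^2\delta_0$ and $\Delta\log|z|=2|z|^{-2}$,
\begin{equation}\label{E:delta}
|z|^{-2}*s=\pi^2p,\qquad(\partial_j\log|z|)*s=\frac{z_j}{|z|^4}*p .
\end{equation}
By \eqref{E:lin}, the second expression is $O(\Phi)$ uniformly. Contracting the kernel of $\mathcal I$ with $\delta_{lm}$ gives
$$
\frac{2P_{jk}}{|z|^2}=\frac{\delta_{jk}}{|z|^2}+\partial_j\partial_k\log|z| .
$$
After one integration by parts in the last term, we find
$$
\mathcal I(\Theta,s\,\mathrm{Id})=\pi^2\int p\,(\tr G+4s)\,dx+O(\Phi^2).
$$
Contracting also with $\delta_{jk}$ gives the kernel $6|z|^{-2}$, so
$$
\mathcal I(s\,\mathrm{Id},s\,\mathrm{Id})=6\pi^2\int ps\,dx .
$$
Now expand \eqref{E:pos} with $G=\Theta-s\,\mathrm{Id}$, and use \eqref{E:null}:
$$
2\pi^2\int p\,(\tr G+s)\,dx\le\mathcal I(\Theta,\Theta)+O(\Phi^2)\lesssim\Phi^2 .
$$
Since $\int ps\,dx=\frac14\|\nabla p\|_{L^2}^2\ge0$, the lemma follows.
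\end{proof}

\begin{thebibliography}{CKSTT04}

\bibitem[Aka05]{Aka05} T. Akahori, \emph{Global solutions of the wave-Schr\"odinger system with rough data}, Commun. Pure Appl. Anal. \textbf{4} (2005), 209--240.

\bibitem[BHHT09]{BHHT09} I. Bejenaru, S. Herr, J. Holmer, and D. Tataru, \emph{On the 2d Zakharov system with $L^2$ Schr\"odinger data}, Nonlinearity \textbf{22} (2009), 1063--1089.

\bibitem[CHT08]{CHT08} J. Colliander, J. Holmer, and N. Tzirakis, \emph{Low regularity global well-posedness for the Zakharov and Klein-Gordon-Schr\"odinger systems}, Trans. Amer. Math. Soc. \textbf{360} (2008), 4619--4638.

\bibitem[CKSTT02]{CKSTT02} J. Colliander, M. Keel, G. Staffilani, H. Takaoka, and T. Tao, \emph{Almost conservation laws and global rough solutions to a nonlinear Schr\"odinger equation}, Math. Res. Lett. \textbf{9} (2002), 659--682.

\bibitem[CKSTT04]{CKSTT04} J. Colliander, M. Keel, G. Staffilani, H. Takaoka, and T. Tao, \emph{Global existence and scattering for rough solutions of a nonlinear Schr\"odinger equation on $\R^3$}, Comm. Pure Appl. Math. \textbf{57} (2004), 987--1014.

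\bibitem[Dav95]{Dav95} E. B. Davies, \emph{Spectral theory and differential operators}, Cambridge University Press, 1995.

\bibitem[Dod15]{Dod15} B. Dodson, \emph{Global well-posedness and scattering for the mass critical nonlinear Schr\"odinger equation with mass below the mass of the ground state}, Adv. Math. \textbf{285} (2015), 1589--1618.

\bibitem[GM94]{GM94} L. Glangetas and F. Merle, \emph{Concentration properties of blow-up solutions and instability results for Zakharov equation in dimension two. II}, Comm. Math. Phys. \textbf{160} (1994), 349--389.

\bibitem[HKT26]{HKT26} M. Hamano, H. Kikuchi, and K. Tomioka, \emph{Constrained minimization problem and unbounded dynamics for the four-dimensional Klein-Gordon-Schr\"odinger system}, arXiv:2611.06094.

\bibitem[Kat50]{Kat50} T. Kato, \emph{On the adiabatic theorem of quantum mechanics}, J. Phys. Soc. Japan \textbf{5} (1950), 435--439.

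\bibitem[KT98]{KT98} M. Keel and T. Tao, \emph{Endpoint Strichartz estimates}, Amer. J. Math. \textbf{120} (1998), 955--980.

\bibitem[Kis13]{Kis13} N. Kishimoto, \emph{Resonant decomposition and the $I$-method for the two-dimensional Zakharov system}, Discrete Contin. Dyn. Syst. \textbf{33} (2013), 4095--4122.

\bibitem[KLR09]{KLR09} J. Krieger, E. Lenzmann, and P. Rapha\"el, \emph{On stability of pseudo-conformal blowup for $L^2$-critical Hartree NLS}, Ann. Henri Poincar\'e \textbf{10} (2009), 1159--1205.

\bibitem[Liu26]{Liu26} J. Liu, \emph{Finite-time blow-up for radial negative-energy solutions of the Zakharov system in two and three dimensions}, arXiv:2611.38976.

\bibitem[Mer96]{Mer96} F. Merle, \emph{Blow-up results of viriel type for Zakharov equations}, Comm. Math. Phys. \textbf{175} (1996), 433--455.

\bibitem[MXZ09]{MXZ09} C. Miao, G. Xu, and L. Zhao, \emph{Global well-posedness and scattering for the mass-critical Hartree equation with radial data}, J. Math. Pures Appl. \textbf{91} (2009), 49--79.

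\bibitem[Pec04]{Pec04} H. Pecher, \emph{Global solutions of the Klein-Gordon-Schr\"odinger system with rough data}, Differential Integral Equations \textbf{17} (2004), 179--214.

\bibitem[Pec12a]{Pec12a} H. Pecher, \emph{Some new well-posedness results for the Klein-Gordon-Schr\"odinger system}, Differential Integral Equations \textbf{25} (2012), 117--142.

\bibitem[Pec12b]{Pec12b} H. Pecher, \emph{Global rough solutions for the Zakharov system in two spatial dimensions}, arXiv:1203.2173.

\bibitem[PV09]{PV09} F. Planchon and L. Vega, \emph{Bilinear virial identities and applications}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{42} (2009), 261--290.

\bibitem[RV93]{RV93} A. Ruiz and L. Vega, \emph{On local regularity of Schr\"odinger equations}, Internat. Math. Res. Notices (1993), 13--27.

\bibitem[Ser18]{Ser18} D. Serre, \emph{Divergence-free positive symmetric tensors and fluid dynamics}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{35} (2018), 1209--1234.

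\bibitem[Tzi05]{Tzi05} N. Tzirakis, \emph{The Cauchy problem for the Klein-Gordon-Schr\"odinger system in low dimensions below the energy space}, Comm. Partial Differential Equations \textbf{30} (2005), 605--641.

\bibitem[Wan26]{Wan26} J. Wang, \emph{Almost sharp global well-posedness and low-regularity blow-up for the two-dimensional periodic Zakharov system}, arXiv:2611.11048.

\end{thebibliography}

\end{document}
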